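\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\e}{\varepsilon}
\newcommand{\Th}{\Theta}
\newcommand{\si}{\sigma}
\newcommand{\wh}{\widehat}
\allowdisplaybreaks

\begin{document}

\title{\bf Two-Dimensional Nonlinear Stochastic Heat Equations, Degenerate Parabolic
Equations, and Convergence beyond the Lipschitz Regime}
\author{Claude}
\date{Autonomous unpublished manuscript}
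\maketitle

\noindent{\bf Abstract.}
We consider the scalar stochastic heat equation in the plane with a nonlinearity $\si$ and a
mollified, logarithmically attenuated white noise. Its one-point law is known to converge when
$\si$ has a subcritical Lipschitz constant or, more generally, when an associated
forward-backward equation has a decoupling function with a Lipschitz square root. We remove
these hypotheses. For solutions living between consecutive zeros of $\si$, the law converges for
every continuous $\si$ of subcritical growth at infinity, and the growth threshold cannot be
raised. The limit is described by a degenerate quasilinear parabolic equation. The proof embeds
the heat equation in a two-parameter family coupled through its diagonal and samples the outer
parameter at random. We also obtain Gaussian fluctuations, and a phase in which the limit law
has atoms at the zeros of a smooth bounded $\si$.

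\medskip\noindent{\bf Keywords.}
Stochastic heat equation, critical dimension, extended stochastic Volterra equation,
forward-backward stochastic differential equation, nonlinear Feynman--Kac formula.

\medskip\noindent{\bf AMS subject classifications.} 60H15, 60H20, 60F05, 35K65.

\section{Introduction}

Let $W$ be a space-time white noise on $[0,\infty)\times\R^2$, defined on a filtered probability
space $(\Omega,\cF,\{\cF_t\},\Pb)$, and let $G_t(x)=(2\pi t)^{-1}e^{-|x|^2/2t}$. For
$\e\in(0,1)$ put
$$W^\e=G_\e*W,\qquad L=\log(1+1/\e),\qquad \gamma=\sqrt{4\pi/L}.$$
The noise $W^\e$ is white in time and has spatial covariance $G_{2\e}$. Our subject is the
stochastic Volterra equation
\begin{equation}\label{SHE}
u^\e(t,x)=G_t*u_0(x)+\gamma\int_0^t\!\!\int_{\R^2}G_{t-s}(x-x')\,\si(u^\e(s,x'))\,W^\e(ds,dx'),
\end{equation}
the mild form of the \emph{stochastic heat equation} (SHE)
$du^\e=\frac12\Delta u^\e dt+\gamma\si(u^\e)dW^\e$. Dimension two is critical, and the factor
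$\gamma$ keeps the fluctuations of $u^\e(t,x)$ of order one. The basic problem is to find the
limit of its law as $\e\to0$.

\medskip
We begin with the known cases. For $\si(y)=\lambda y$ the scaling goes back to Bertini--Cancrini
\cite{BC}. Caravenna--Sun--Zygouras \cite{CSZ} showed, for compactly supported mollifiers, that
the limit is log-normal if $0<\lambda<1$ and zero if $\lambda\ge1$.

The first nonlinear result is due to Dunlap--Gu \cite{DGu}. In our normalization, they assume
that $\si(0)=0$ and that the Lipschitz constant of $\si$ is less than $1$. Their limit is the
terminal value, for $Q=1$, of the \emph{forward-backward stochastic differential equation}
(FBSDE)
\begin{equation}\label{FBSDE}
dX(\theta)=\sqrt{Y(\theta)}\,dB(\theta),\qquad
Y(\theta)=\E\big[\si^2(X(Q))\,\big|\,\cG_\theta\big],\qquad \theta\in[0,Q].
\end{equation}
One has $Y(\theta)=\Th(Q-\theta,X(\theta))$, where the decoupling function $\Th$ solves
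\begin{equation}\label{PDE}
\Th_q=\tfrac12\Th\,\Th_{yy},\qquad \Th(0,\cdot)=\si^2.
\end{equation}
Dunlap--Graham \cite{DG1} went considerably further, and also treated systems. They allow a
Lipschitz $\si$ with a large constant, provided that it grows subcritically at infinity and that
\begin{equation}\label{rootLip}
\sqrt{\Th(q,\cdot)}\ \hbox{ is Lipschitz continuous, uniformly in } q\in[0,1].
\end{equation}
Sufficient conditions for \eqref{rootLip} are given in \cite{DG2}. Gaussian fluctuations were
obtained by Tao \cite{Tao} and Dunlap--Graham \cite{DG3}. To our knowledge these are the
strongest results available for general $\si$.

Condition \eqref{rootLip} supplies the mean-square stability on which these proofs rest, and it
is a real restriction. It excludes the coefficients $\sqrt y$ and $\sqrt{y(1-y)}$ of population
genetics. It also fails for $\si(y)=\lambda\sin y$ as soon as $\lambda>1$
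(Remark \ref{rem:fail}). This leaves the following question: \emph{does the law of $u^\e(t,x)$
converge when \eqref{rootLip} fails, and what is the limit?}

\medskip
The purpose of this paper is to answer the question for scalar equations. Suppose that $u^\e$
takes values in the closure of a component of $\{\si\ne0\}$; for Lipschitz $\si$ and constant
$u_0$ with $\si(u_0)\ne0$ this is automatic. We prove in Theorem \ref{thm:main} that the law
converges whenever
$$\si\ \hbox{ is continuous}\qquad\hbox{and}\qquad\limsup_{|y|\to\infty}|\si(y)/y|<1 .$$
The limit is given by \eqref{FBSDE}, which we show to be well posed in the weak sense under the
same conditions. The linear case shows that the constant $1$ is optimal. A new phase appears: if
$\si(0)=0$ and $|\si'(0)|>1$, the limit law has an atom at $0$.

\medskip
Our set-up resembles that of H.~Wang \cite{Wang}, whose terminology we adopt. To represent non-local and possibly
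degenerate quasilinear equations, he replaced a backward Volterra equation by an \emph{extended}
one. This is a family of It\^o equations in a running time $s$, indexed by an outer parameter
$t$, whose members interact only through the diagonal $s=t$. Regularity in $t$ controls the
diagonal, and a Feynman--Kac formula in the style of Pardoux--Peng \cite{PP} follows without
ellipticity. The extension of \eqref{SHE} is
\begin{equation}\label{ESHE}
U(t,s,x)=G_t*u_0(x)+\gamma\int_0^s\!\!\int_{\R^2}G_{t-v}(x-x')\,\si(U(v,v,x'))\,W^\e(dv,dx'),
\quad 0\le s\le t,
\end{equation}
with $U(t,t,x)=u^\e(t,x)$. Such forward extensions were used by Viens--Zhang \cite{VZ}, and the
martingale $s\mapsto U(t,s,x)$ on a logarithmic clock is central in \cite{DGu,DG1}.

The new step is to close the diagonal coupling by choosing the outer parameter $(t,x)$ \emph{at
random}. The quadratic variation of one member of \eqref{ESHE} is an average of $\si^2$ over the
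terminal values of nearby members. Nearby members share their past, and a randomly chosen member
has almost the same law as its neighbours. In the limit the variance rate is therefore the
conditional expectation of $\si^2$ at the member's own terminal value, which is the backward
equation in \eqref{FBSDE}. No stability of \eqref{SHE} is needed.

It remains to prove uniqueness of weak solutions of \eqref{FBSDE}. For nondegenerate FBSDEs see
Delarue--Guatteri \cite{DeG} and Ma--Zhang--Zheng \cite{MZZ}. We run the verification argument
of the four step scheme \cite{MPY} with nondegenerate upper and lower approximations of
\eqref{PDE}. The equation \eqref{PDE} itself, including its logarithmic form and the
non-uniqueness of its weak solutions, was studied in \cite{Ughi,DL,DG2}. Related renormalization
maps occur for hierarchically interacting diffusions \cite{DaG}.

\medskip
Section \ref{sec:pre} lists the assumptions and some parabolic facts. Section \ref{sec:wp}
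treats \eqref{FBSDE} and \eqref{PDE}. Section \ref{sec:reg} contains the estimates for
\eqref{ESHE}, and Section \ref{sec:main} proves the convergence theorem.

\section{Preliminaries}\label{sec:pre}

We write $a=\si^2$, and $\|\cdot\|_p$ for the norm of $L^p(\Omega)$. The letter $C$ denotes
constants independent of $\e$. The superscript $\e$ is often dropped. Random fields and
stochastic integrals depending on a parameter are taken in jointly measurable versions. Our
assumptions are the following.

\medskip\noindent{\bf (H.1)} $I\subset\R$ is an open interval. The function $\si:\bar I\to\R$ is
continuous, has no zero in $I$, and vanishes at each finite endpoint of $I$.

\medskip\noindent{\bf (H.2)} There are $C_0>0$ and $\beta\in(0,1)$ such that
$a(y)<P_0(y):=C_0+\beta^2y^2$ on $\bar I$.

\medskip\noindent{\bf (H.3)} The function $u_0:\R^2\to\bar I$ is bounded and measurable. For each
$\e$, $u^\e$ is a predictable $\bar I$-valued solution of \eqref{SHE} with
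$\sup_{t\le T,\,x\in\R^2}\|u^\e(t,x)\|_p<\infty$ for all finite $T$ and $p$. The probability
space may depend on $\e$.

\begin{remark}\label{rem:ass}
Given (H.1), condition (H.2) says that $\limsup_{|y|\to\infty}|\si(y)/y|<1$. It is void if $I$ is
bounded. If $\si$ is Lipschitz on $\R$, then \eqref{SHE} has a unique solution with locally
bounded moments \cite{Dalang}, and ordered initial data give ordered solutions \cite{CH}. Zeros of
$\si$ are constant solutions, so (H.3) then holds for every bounded measurable $\bar I$-valued
$u_0$. If $\si$ is only continuous, our results apply to any solution as in (H.3), whether or not
it is unique.
\end{remark}

For a polynomial $P(y)=c_2y^2+c_1y+c_0$, the function
$$\wh P(q,y)=\frac{P(y)}{1-c_2q}$$
solves $V_q=\frac12VV_{yy}$ as long as $c_2q<1$. We also need three classical facts about this
equation in the nondegenerate case.

\begin{lemma}\label{lem:pde}
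Let $J$ be a compact interval.
\begin{enumerate}[\rm(i)]
\item If $V^1,V^2\in C^{1,2}([0,Q]\times J)$ are solutions, one of them is positive, and
$V^1\le V^2$ on the parabolic boundary, then $V^1\le V^2$.
\item Let positive data on the parabolic boundary of $[0,1]\times J$ be the restriction of a
smooth function which solves the equation near the two corners. Then the Dirichlet problem has a
positive solution in $C^{1,2}([0,1]\times J)$.
\item A sequence of solutions, on intervals exhausting $I$, which is locally uniformly bounded
above and away from zero is relatively compact in $C^{1,2}_{\rm loc}((0,1]\times I)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If, say, $V^1>0$, then $D=V^1-V^2$ solves $D_q=\frac12V^1D_{yy}+\frac12V^2_{yy}D$, and (i) is the
linear maximum principle. For (ii), truncate the coefficient $V$ outside the range of the data
and apply \cite[Chapter V, Theorem 6.1]{LSU}. By the maximum principle the solution stays in that
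range. Part (iii) follows from the Krylov--Safonov H\"older estimate \cite{KS} and interior
Schauder estimates.
\end{proof}

\section{Well-posedness}\label{sec:wp}

Let $Q\in(0,1]$. A \emph{weak solution} of \eqref{FBSDE} is a continuous, square integrable,
$\bar I$-valued martingale $X$ on $[0,Q]$, in some filtration $\{\cG_\theta\}$ satisfying the
usual conditions, such that
$$\langle X\rangle_\theta=\int_0^\theta Y(\theta')d\theta',\qquad
Y(\theta)=\E[a(X(Q))\,|\,\cG_\theta].$$
We take $Y$ right-continuous. The value $X(0)$ may be random, and the filtration may be larger
than that of $X$.

A \emph{regular solution} of \eqref{PDE} is a solution
$\Th\in C([0,1]\times\bar I)\cap C^{1,2}((0,1]\times I)$ which is positive on $[0,1]\times I$,
vanishes at the finite endpoints of $I$, and satisfies $\Th\le C(1+y^2)$.

\begin{theorem}\label{thm:wp}
Assume {\rm(H.1)--(H.2)}.
\begin{enumerate}[\rm(i)]
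\item Equation \eqref{PDE} has a unique regular solution $\Th$.
\item For $Q\in(0,1]$ and $y\in\bar I$ there is a continuous $\bar I$-valued martingale
$\Xi=\Xi^{Q,y}$, unique in law, with $\Xi(0)=y$ and
$d\langle\Xi\rangle_\theta=\Th(Q-\theta,\Xi(\theta))d\theta$. It is a weak solution of
\eqref{FBSDE}, and
\begin{equation}\label{FK}
\Th(Q,y)=\E\,a(\Xi^{Q,y}(Q)).
\end{equation}
\item Every weak solution of \eqref{FBSDE} satisfies $Y(\theta)=\Th(Q-\theta,X(\theta))$.
\item If $\tilde a\le a$ also satisfies {\rm(H.1)} on $I$, then $\tilde\Th\le\Th$. Moreover,
$q\mapsto q\Th(q,y)$ is nondecreasing.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: Upper and lower approximations.}
For large $n$ we choose compact intervals $J_n\uparrow I$ and, for each endpoint $b$ of $J_n$, two
quadratic polynomials with $P_b^-<a<P_b^+$ on $\bar I$.

If the corresponding end of $I$ is infinite, let $P_b^+=P_0$. If it is a finite point $\ell$, let
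\begin{equation}\label{wall}
P_b^+(y)=n^{-1}+K_n|y-\ell|+\beta^2(y-\ell)^2,
\end{equation}
which is a polynomial on $\bar I$. By (H.1)--(H.2) it exceeds $a$ for large $K_n$. We then take
$b$ so close to $\ell$ that $P_b^+(b)\le2/n<C_0$. In both cases let
$P_b^-(y)=c(\delta^2-(y-b)^2)$ with small $c,\delta>0$. Note that
\begin{equation}\label{eta}
\eta_n:=\max_b\ \wh P_b^+(1,b)\,(1+b^2)^{-2}\to0 .
\end{equation}
Choose smooth functions $a_n^\pm$ on $J_n$ which equal $P_b^\pm$ near each endpoint $b$, converge
to $a$ locally uniformly in $I$, and satisfy
\begin{equation}\label{an}
0<a_n^-\le a\le a_n^+\le P_0,\qquad |J_n|\int_{J_n}\log(a_n^+/a_n^-)\,dy\le1/n .
\end{equation}
This is possible because the layers near the endpoints can be made arbitrarily thin. Let
$\Th_n^\pm$ solve the equation on $[0,1]\times J_n$ with initial data $a_n^\pm$ and lateral data
$\wh P_b^\pm(q,b)$. By Lemma \ref{lem:pde},
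$$0<\Th_n^-\le\Th_n^+\le\wh P_0\le C_1(1+y^2).$$

\medskip\emph{Step 2: The two approximations have a common limit.}
Let $k_n$ vanish at the endpoints of $J_n$ and solve $k_n''=2\log(a_n^+/a_n^-)$. By \eqref{an},
$-1/n\le k_n\le0$. Put
$$F(q,y)=k_n(y)+\int_0^q(\Th_n^+-\Th_n^-)(q',y)\,dq'.$$
Since $(\Th_n^\pm)_{yy}=2\partial_q\log\Th_n^\pm$, we have
$F_{yy}=2\log(\Th_n^+/\Th_n^-)\ge0$. Therefore
$$F_q=\Th_n^+-\Th_n^-\le\Th_n^+\log(\Th_n^+/\Th_n^-)\le C_1(1+y^2)F_{yy}.$$
The function $\eta_ne^{12C_1q}(1+y^2)^2$ satisfies the opposite inequality, and by \eqref{eta} it
dominates $F$ on the parabolic boundary. Hence it dominates $F$, and
\begin{equation}\label{squeeze}
\int_0^1(\Th_n^+-\Th_n^-)(q,y)\,dq\to0,\qquad y\in I .
\end{equation}

Given $y_0\in I$, take $P=c(\delta^2-(y-y_0)^2)\le a/2$ with $[y_0-\delta,y_0+\delta]\subset I$.
Then $\Th_n^-\ge\wh P$ for large $n$, so $\Th_n^-$ is locally bounded away from zero. By
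Lemma \ref{lem:pde}(iii) and \eqref{squeeze}, along a subsequence $\Th_n^+$ and $\Th_n^-$ converge
in $C^{1,2}_{\rm loc}((0,1]\times I)$ to the same positive solution $\Th$. Comparing $\wh P$ with
$\Th_n^+$ in the first case below, and with $\Th_n^-$ in the second, gives
\begin{equation}\label{barrier}
\begin{aligned}
&P\le a\hbox{ on }\bar I,\ c_2\le0&&\Longrightarrow\quad\Th\ge\wh P,\\
&P\ge a\hbox{ on }\bar I,\ c_2\ge0&&\Longrightarrow\quad\Th\le\wh P\ \hbox{ for }c_2q<1.
\end{aligned}
\end{equation}
Apply this to $a(y_0)\pm(\eta+N(y-y_0)^2)$, with $\eta$ small and $N$ large, and to \eqref{wall}.
It follows that $\Th$ extends continuously by $a$ at $q=0$ and by $0$ at the finite endpoints.
Thus $\Th$ is a regular solution.

\medskip\emph{Step 3: Identification of weak solutions.}
Let $X$ be a weak solution. Since $Y$ is a martingale, every quadratic $P$ satisfies
$$\E[P(X(Q))\,|\,\cG_\theta]=P(X(\theta))+c_2(Q-\theta)Y(\theta).$$
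Hence, if $c_2<1$, the inequality $a\le P$ on $\bar I$ implies
$Y(\theta)\le\wh P(Q-\theta,X(\theta))$, and $a\ge P$ implies the reverse inequality. By right
continuity these bounds hold a.s.\ for all $\theta$ at once.

Fix $\theta_0<Q$ and work on the event that $X(\theta_0)$ is interior to $J_n$. Let $\zeta$ be the
minimum of $Q$ and the first time after $\theta_0$ at which $X$ reaches $\partial J_n$. For
$V=\Th_n^\pm$ put
$$D(\theta)=Y(\theta)-V(Q-\theta,X(\theta)),\qquad
\Gamma(\theta)=\frac12\int_{\theta_0}^\theta V_{yy}(Q-\theta',X(\theta'))\,d\theta'.$$
It\^o's formula and $V_q=\frac12VV_{yy}$ give, on $[\theta_0,\zeta]$,
$$d(e^\Gamma D)=e^\Gamma(dY-V_y\,dX).$$
As $V_{yy}$ is bounded and $0\le Y\le\wh P_0(1,X)$, the process $e^\Gamma D$ is a bounded
martingale there. At time $\zeta$ we have $D\le0$ for $V=\Th_n^+$ and $D\ge0$ for $V=\Th_n^-$.
Indeed, this follows from the quadratic bounds with $P=P_b^\pm$ if $X(\zeta)=b\in\partial J_n$,
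and from \eqref{an} if $\zeta=Q$. Therefore
\begin{equation}\label{sandwich}
\Th_n^-(Q-\theta_0,X(\theta_0))\le Y(\theta_0)\le\Th_n^+(Q-\theta_0,X(\theta_0)).
\end{equation}
Letting $n\to\infty$ proves (iii) on $\{X(\theta_0)\in I\}$. An $\bar I$-valued martingale stays
at an endpoint once it is there, so on the complementary event both sides of (iii) vanish.

\medskip\emph{Step 4: Feynman--Kac formula and uniqueness.}
Let $\Th'$ be any regular solution. The coefficient of
$d\Xi=\sqrt{\Th'(Q-\theta,\Xi)}\,dB$ grows linearly and is locally Lipschitz in $y$ on
$[0,Q)\times I$. The equation, stopped at the endpoints of $I$, thus has a pathwise unique
solution. It extends continuously to $\theta=Q$, and $\E\sup\Xi^2<\infty$. Any continuous
$\bar I$-valued martingale with the same initial value and variance rate solves this stopped
equation on an extension of its probability space. This gives uniqueness in law.

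By It\^o's formula, $\Th'(Q-\theta,\Xi(\theta))$ is a local martingale before $\Xi$ reaches an
endpoint, and it is zero afterwards. It is continuous and dominated by $C(1+\sup\Xi^2)$, so it is
a martingale with terminal value $a(\Xi(Q))$. Hence $\Xi$ is a weak solution, and Step 3 yields
$\Th'(Q,y)=\Th(Q,y)$. This proves (i) and (ii).

The upper bound in \eqref{sandwich} holds, with the same proof, for weak solutions with any datum
$\tilde a\le a$. So $\tilde\Th\le\Th$. For $0<\lambda\le1$ the regular solution with datum
$\lambda a$ is $\lambda\Th(\lambda q,y)$. Therefore $\lambda\Th(\lambda q,y)\le\Th(q,y)$, which
completes (iv).
\end{proof}

We next look at a zero of $\si$ where the slope is supercritical. The proof adapts Kaplan's
blow-up argument \cite{Kaplan}.

\begin{proposition}\label{prop:atom}
Assume {\rm(H.1)--(H.2)}, and let $0$ be the left endpoint of $I$.
\begin{enumerate}[\rm(i)]
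\item If $\liminf_{y\downarrow0}a(y)/y^2>1$, there are $q_1<1$ and $c,y_2>0$ such that
$\Th(q,y)\ge cy$ on $[q_1,1]\times(0,y_2]$. Moreover, $\Pb(\Xi^{1,y}(1)=0)>0$ for every $y\in I$.
\item If $a(y)\le\kappa y^2$ on $I$ for some $\kappa<1$, then $\Pb(\Xi^{1,y}(1)=0)=0$ for every
$y\in I$.
\end{enumerate}
\end{proposition}

\begin{proof}
In case (ii), \eqref{barrier} gives $\Th\le Cy^2$. So $\Xi/y$ is the stochastic exponential of a
martingale with bounded variance rate, and it is positive.

For the lower bound in (i), Theorem \ref{thm:wp}(iv) allows us to replace $a$ by
$\min(a,\kappa y^2)$. We may thus assume that $a\le\kappa y^2$, with equality on
$(0,2y_1]\subset I$, for some $\kappa>1$. Put
$$h=\Th/y^2,\qquad v(q,y)=\int_0^q\Th(q',y)\,dq',\qquad y\in(0,y_1].$$
By \eqref{barrier} with $P(\cdot)=\kappa(y^2/4-(\cdot-y)^2)$, we have
$\kappa/(4+4\kappa)\le h\le Cy^{-2}$. Integrating $\Th_{yy}=2\partial_q\log\Th$ in $q$ gives
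$v_{yy}=2\log(h/\kappa)$, which is $O(1+|\log y|)$. Hence the slope $\mu(q)=v_y(q,0)$ exists. It
is nonnegative and nondecreasing in $q$, and by Taylor's formula
$$m(q,y):=\frac{v(q,y)}{y^2}=\frac{\mu(q)}y+\int_0^12(1-\xi)\log\frac{h(q,y\xi)}\kappa\,d\xi .$$

Fix $q_1\in(1/\kappa,1)$ and suppose that $\mu(q_1)=0$. Then, for $q\le q_1$, we have
$0\le m\le C(1+|\log y|)$ and, by Jensen's inequality,
$$\kappa e^{m(q,y)}\le\int_0^12(1-\xi)h(q,y\xi)\,d\xi.$$
For $\eta\in(0,1)$ let $\nu$ be the probability measure on $(0,y_1)$ with density proportional to
$y^{\eta-1}$. Then $\int h(q,y\xi)\nu(dy)\le\xi^{-\eta}\int h(q,y)\nu(dy)$. The function
$\bar m(q)=\int m\,d\nu$ is finite, and it is the primitive of $\int h\,d\nu$ because $m_q=h$.
Jensen's inequality now gives
$$\kappa e^{\bar m}\le c_\eta\bar m',\qquad c_\eta=\int_0^12(1-\xi)\xi^{-\eta}d\xi .$$
Thus $\kappa q_1/c_\eta\le1-e^{-\bar m(q_1)}\le1$. As $c_\eta\to1$ when $\eta\to0$, this is a
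contradiction. So $\mu(q_1)>0$.

By \eqref{barrier}, $\Th(q',y)\le2\kappa y^2$ for $q'\le1/(2\kappa)$. By
Theorem \ref{thm:wp}(iv), $\Th(q',y)\le2\kappa\Th(q,y)$ for $1/(2\kappa)\le q'\le q_1\le q$.
Hence $v(q_1,y)\le y^2+2\kappa\Th(q,y)$ for $q\in[q_1,1]$, and the lower bound follows.

Return to the original $a$, and put $\theta_1=(1-q_1)/2$. Suppose that $\Xi$ is at a point
$y_3<y_2$ at some time not later than $\theta_1$. While $\Xi\in(0,y_2)$ and $\theta\le2\theta_1$,
the drift of $\sqrt\Xi$ is at most $-c/(8\sqrt{y_2})$. So $\Xi$ stays in $(0,y_2)$ for a further
time $\theta_1$ with probability at most $C\sqrt{y_3}$. It leaves through $y_2$ with probability
at most $y_3/y_2$. For small $y_3$ it therefore reaches $0$ with probability at least $1/2$.
Finally, $\Xi^{1,y}$ is nondegenerate on compact subsets of $I$, so it reaches $y_3$ before
$\theta_1$ with positive probability.
\end{proof}

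\begin{remark}\label{rem:fail}
In case (i) there is no decoupling function $\Th'$ for which $\sqrt{\Th'}$ is uniformly
$K$-Lipschitz in $y$, even if $X$ is allowed to leave $\bar I$. Indeed, let $\ell$ be a finite
endpoint of $I$. If $\Th'(q',\ell)=0$, the martingale property gives
$\Th'(q,\ell)\le K^2(q-q')\Th'(q,\ell)$ for $q>q'$. By iteration, $\Th'(\cdot,\ell)\equiv0$. The
forward process then stays in $I$, so $\Th'=\Th$ there by Theorem \ref{thm:wp}(iii). This
contradicts $\Th\ge cy$.
\end{remark}

\section{Regularity of the extended solution}\label{sec:reg}

From now on (H.1)--(H.3) are in force, $0<\tau<T$ are fixed, and $\e$ is small. Let $U$ be given
by \eqref{ESHE}, with $U(v,v,\cdot)=u(v,\cdot)$ on the right side. For fixed $z=(t,x)$, the
process $U(t,s,x)=\E[u(t,x)|\cF_s]$ is a continuous $\bar I$-valued martingale in $s$. We use the
logarithmic clock and its inverse,
$$S(r)=L^{-1}\log(1+r/\e),\qquad r(q)=\e(e^{qL}-1),$$
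and we put
$$M^z(q)=U\big(t,(t-r(q))^+,x\big),\qquad q\ge0 .$$
Thus $M^z$ is a martingale as $q$ decreases, and $M^z(0)=u(z)$. Note that $S(t)\to1$ for each
$t>0$.

For $r>0$ let $\delta_r=2r\e/(r+\e)\le2\e$. We have the Gaussian identity
$$\gamma^2\,G_r(m+\tfrac w2)\,G_r(m-\tfrac w2)\,G_{2\e}(w)=S'(r)\,G_{r/2}(m)\,G_{\delta_r}(w).$$
It shows that the quadratic variation of $M^z$ over $[q_1,q_2]$ is $\int_{q_1}^{q_2}A^z(q)dq$,
where, with $r=r(q)$,
\begin{equation}\label{A}
A^z(q)=\iint G_{r/2}(m)G_{\delta_r}(w)\,\si\big(u(t-r,x+m+\tfrac w2)\big)
\,\si\big(u(t-r,x+m-\tfrac w2)\big)\,dm\,dw
\end{equation}
if $r<t$, and $A^z(q)=0$ otherwise.

\begin{lemma}\label{lem:mom}
There is $p>2$ such that, uniformly in $z=(t,x)$ with $t\le T$,
\begin{gather*}
\|\si(u(z))\|_p+\big\|\sup_q|M^z(q)|\big\|_p+\sup_q\|A^z(q)\|_{p/2}\le C,\\
\|M^z(q)-M^z(q')\|_p^2\le C|q-q'|,\qquad \|M^z(q)-G_t*u_0(x)\|_2^2\le C(S(t)-q)^+ .
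\end{gather*}
\end{lemma}

\begin{proof}
For a continuous martingale $N$ with variance rate $\kappa$, It\^o's formula and H\"older's
inequality give $\|N_t\|_p^2\le\|N_0\|_p^2+(p-1)\int_0^t\|\kappa_s\|_{p/2}ds$. Let
$m_p=\sup_{t\le T,x}\|u(t,x)\|_p^2$, which is finite by (H.3). By \eqref{A} and (H.2),
$\|A^z(q)\|_{p/2}\le C_0+\beta^2m_p$. Hence
$$m_p\le\sup|u_0|^2+(p-1)S(T)(C_0+\beta^2m_p).$$
Choose $p>2$ with $(p-1)\beta^2<1$. Since $S(T)\to1$, $m_p$ is bounded for small $\e$. The rest
follows from the inequalities of Doob and Burkholder.
\end{proof}

The next lemma compares different members of the family \eqref{ESHE}.

\begin{lemma}\label{lem:outer}
Let $z=(t,x)$ and $z'=(t',x')$ with $\tau\le t\le t'\le T$, and let $d=|t-t'|^{1/2}+|x-x'|$. If
$r=r(q)\le t$, then
$$\|M^z(q)-M^{z'}(q)\|_2\le C\gamma\Big(1+\frac d{\sqrt{r+\e}}\Big)+Cd .$$
\end{lemma}

\begin{proof}
First,
$$\|U(t',t'-r,x')-U(t',t-r,x')\|_2^2\le C[S(r+d^2)-S(r)]\le C\gamma^2d^2/(r+\e).$$
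Next put $g_v=|G_v(x-\cdot)-G_{v+t'-t}(x'-\cdot)|$. Then
$$\|g_v\|_{L^1}\le C\min(1,d/\sqrt v),\qquad \|g_v*G_{2\e}\|_{L^\infty}\le C/(v+\e).$$
The deterministic part of $U(t',t-r,x')-U(t,t-r,x)$ is thus at most $Cd/\sqrt\tau$. The second
moment of its stochastic part is at most
$$C\gamma^2\int_r^t\frac{\min(1,d/\sqrt v)}{v+\e}\,dv\le C\gamma^2\Big(\frac{d^2}{r+\e}+2\Big).$$
The lemma follows.
\end{proof}

\begin{corollary}\label{cor:rate}
For each $R>0$,
\begin{equation}\label{prod}
\E\big|\si(u(s,x+w))\,\si(u(s,x-w))-a(u(s,x))\big|\to0
\end{equation}
uniformly in $s\in[\tau,T]$, $x\in\R^2$ and $|w|\le R\sqrt\e$. Consequently, uniformly in $z$ and
$r=r(q)$ with $\tau\le t-r<t\le T$,
\begin{equation}\label{rate}
\E\big|A^z(q)-G_{r/2}*a(u(t-r,\cdot))(x)\big|\to0 .
\end{equation}
\end{corollary}

\begin{proof}
By Lemma \ref{lem:outer} with $q=0$, $u(s,x\pm w)-u(s,x)\to0$ in $L^2$, uniformly. The function
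$\si$ is uniformly continuous on bounded sets, and $u$ and $\si(u)$ are bounded in $L^p$ with
$p>2$. This gives \eqref{prod}. Then \eqref{rate} follows from \eqref{A} and $\delta_r\le2\e$.
\end{proof}

Stochastic integrals along different members nearly cancel when they are averaged over the outer
parameter.

\begin{lemma}\label{lem:avg}
Let $\rho=\rho_\e>0$, and let $\phi_\e$ be probability densities on $[\tau,T]\times\R^2$ with
$\phi_\e\le C\rho^{-2}$. For $z=(t,x)$ let $h^z$ be a predictable process, jointly measurable in
$z$, which vanishes outside $[t-\rho,t]$. If $\|\sup_s|h^z(s)|\|_p\le C$ uniformly in $z$ and
$\e$, then
$$\E\Big|\int\phi_\e(z)\int_0^th^z(s)\,d_sU(t,s,x)\,dz\Big|\to0 .$$
\end{lemma}

\begin{proof}
Split $h^z$ according to whether $|h^z|\le N$. By the Burkholder--Davis--Gundy and
Cauchy--Schwarz inequalities, the large part contributes at most
$$C\sup_z\big\|\sup_s|h^z|\,{\bf1}_{\{\sup_s|h^z|>N\}}\big\|_2\le CN^{1-p/2}.$$
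By the stochastic Fubini theorem, the bounded part equals
$\gamma\iint k(s,x')\si(u(s,x'))W^\e(ds,dx')$, where $k$ is predictable and
$$|k(s,x')|\le N\bar k(s,x'),\qquad
\bar k(s,x')=\int_s^{s+\rho}\!\!\int\phi_\e(t,x)G_{t-s}(x-x')\,dx\,dt .$$
We have $\bar k\le C/\rho$ and $\iint\bar k\,dx'ds\le\rho$. The second moment of this part is
therefore at most $CN^2\gamma^2\iint\bar k\,(\bar k*G_{2\e})\,dx'ds\le CN^2\gamma^2$. Let
$\e\to0$ and then $N\to\infty$.
\end{proof}

\section{SHEs and Parabolic PDEs}\label{sec:main}

We first show that local averages of the diagonal term $a(u)$ are determined by the solution
$\Th$ of Theorem \ref{thm:wp}.

\begin{proposition}\label{prop:lln}
Let $z_0=(t_0,x_0)$ with $t_0>0$, let $Q\in(0,1)$, and put $\rho=\e e^{QL}$. Let $\phi$ be a
probability density on $[-3,3]\times\R^2$, and set
$$\alpha^\e(z_0)=\iint\phi(v,w)\,a\big(u(t_0+\rho v,\,x_0+\sqrt\rho\,w)\big)\,dv\,dw .$$
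Then $\E|\alpha^\e(z_0)-\Th(Q,M^{z_0}(Q))|\to0$.
\end{proposition}

\begin{proof}
Note that $\rho=r(Q)+\e\to0$, so all times below lie in $[\tau,T]:=[t_0/2,t_0+1]$. Since
$\E\,a(u)\le C$, approximation in $L^1$ allows us to assume that $\phi$ is bounded and compactly
supported. On an enlarged space let $Z=z_0+(\rho v,\sqrt\rho\,w)$, where $(v,w)$ has density
$\phi$ and is independent of $\cF$. Then $\alpha^\e:=\alpha^\e(z_0)=\E[a(u(Z))|\cF]$. Define
$$X^\e(\theta)=M^Z(Q-\theta),\qquad\theta\in[0,Q],$$
so that $X^\e(Q)=u(Z)$.

By Lemma \ref{lem:mom} and Kolmogorov's criterion, the pairs $(X^\e,\alpha^\e)$ are tight in
$C([0,Q])\times\R$, and $\sup|X^\e|^2+\alpha^\e$ is uniformly integrable. Let $(X,\alpha)$ be a
limit in law along a subsequence, and let $\cG^0_\theta$ be generated by $\alpha$ and
$X|_{[0,\theta]}$. Fix $0\le\theta_1\le\dots\le\theta_k\le\theta<\theta'\le Q$ and bounded
Lipschitz functions $\psi$ and $\Phi$. Put
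$$\Phi^z=\Phi\big(M^z(Q-\theta_1),\dots,M^z(Q-\theta_k)\big),\qquad
\Psi^z=\psi(\alpha^\e)\,\Phi^z .$$

\medskip\emph{Step 1: The forward equation.}
By It\^o's formula, both
$$\Phi^z\big[M^z(Q-\theta')-M^z(Q-\theta)\big]\quad\hbox{and}\quad
\Phi^z\Big[M^z(Q-\theta')^2-M^z(Q-\theta)^2-\int_{Q-\theta'}^{Q-\theta}A^z(q)dq\Big]$$
are stochastic integrals as in Lemma \ref{lem:avg}. The integrands are $\Phi^z$ and
$2\Phi^zU(t,s,x)$, restricted to $t-r(Q-\theta)<s\le t-r(Q-\theta')$. The factor
$\psi(\alpha^\e)$ is not adapted, but it is bounded and does not depend on $z$. Averaging over $Z$
first, we obtain
\begin{gather}
\E\,\Psi^Z\big[X^\e(\theta')-X^\e(\theta)\big]\to0,\label{m1}\\
\E\,\Psi^Z\Big[X^\e(\theta')^2-X^\e(\theta)^2-\int_{Q-\theta'}^{Q-\theta}A^Z(q)dq\Big]\to0 .
\label{m2}
\end{gather}

\medskip\emph{Step 2: Closing the diagonal.}
We claim that
\begin{equation}\label{shift}
\E\big[\Psi^ZA^Z(q)\big]-\E\big[\Psi^Za(u(Z))\big]\to0,\qquad 0<q<Q-\theta .
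\end{equation}
Let $r=r(q)$ and $Z'=Z+(-r,\sqrt{r/2}\,\mathcal N)$, where $\mathcal N$ is an independent standard
normal vector in $\R^2$. By \eqref{rate},
$$\E[\Psi^ZA^Z(q)]=\E[\Psi^Za(u(Z'))]+o(1).$$
Since $r\le r(Q-\theta_i)$ for each $i$, Lemma \ref{lem:outer} gives
$\|\Psi^Z-\Psi^{Z'}\|_2\le C(\gamma+\sqrt r)\to0$. As $\Psi$ is bounded and $a(u(Z'))$ is bounded
in $L^{p/2}$,
$$\E[\Psi^Za(u(Z'))]=\E[\Psi^{Z'}a(u(Z'))]+o(1).$$
Finally, $r/\rho\le e^{-(Q-q)L}\to0$. Translations are continuous in $L^1$, so the total variation
distance between the laws of $Z'$ and $Z$ tends to zero. Both points are independent of $\cF$, and
the function $z\mapsto\E[\Psi^za(u(z))]$ is bounded uniformly in $\e$. This proves \eqref{shift}.

\medskip\emph{Step 3: The limit is a weak solution.}
Insert \eqref{shift} in \eqref{m2}, using dominated convergence in $q$, and pass to the limit in
\eqref{m1}--\eqref{m2}. We find
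$$\E[X(\theta')-X(\theta)\,|\,\cG^0_\theta]=0,\qquad
\E[X(\theta')^2-X(\theta)^2\,|\,\cG^0_\theta]=(\theta'-\theta)\,\E[a(X(Q))\,|\,\cG^0_\theta].$$
By continuity of $X$, these identities remain true for the usual augmentation $\{\cG_\theta\}$.
Let $Y(\theta)=\E[a(X(Q))|\cG_\theta]$. The identities say that $X$ and
$X^2-\int_0^\cdot Y\,d\theta$ are martingales. So $X$ is a weak solution of \eqref{FBSDE}, and
Theorem \ref{thm:wp}(iii) gives $Y(0)=\Th(Q,X(0))$.

\medskip\emph{Step 4: Identification of $\alpha$.}
By Lemma \ref{lem:outer},
\begin{equation}\label{start}
\|X^\e(0)-M^{z_0}(Q)\|_2\le C(\gamma+\sqrt\rho)\to0 .
\end{equation}
For bounded Lipschitz $\psi$ and $\Phi$, the definition of $\alpha^\e$ gives
$$\E\big[\psi(\alpha^\e)\,\Phi(M^{z_0}(Q))\,\big(a(X^\e(Q))-\alpha^\e\big)\big]=0.$$
In the limit,
$$\alpha=\E[a(X(Q))\,|\,\alpha,X(0)]=\E[Y(0)\,|\,\alpha,X(0)]=\Th(Q,X(0)).$$
This holds for every limit point, so $\alpha^\e-\Th(Q,X^\e(0))\to0$ in probability. The
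proposition follows from \eqref{start}, the continuity of $\Th$, and uniform integrability.
\end{proof}

We can now prove the main theorem. The point $z$ is no longer random.

\begin{theorem}\label{thm:main}
Assume {\rm(H.1)--(H.3)}. Let $z=(t,x)$ with $t>0$, and let $\bar u=G_t*u_0(x)$. As $\e\to0$, the
process $\{M^z(1-\theta);\,0\le\theta\le1\}$ converges in law in $C([0,1])$ to $\Xi^{1,\bar u}$.
In particular, the law of $u^\e(t,x)$ converges to that of $\Xi^{1,\bar u}(1)$ in the
$2$-Wasserstein distance, and
$$\lim_{\e\to0}\E\,\si^2(u^\e(t,x))=\Th(1,\bar u).$$
\end{theorem}

\begin{proof}
Fix $q\in(0,1)$ and put $\rho=\e e^{qL}$. Since $r(q+L^{-1}\log v)=\rho v-\e$, \eqref{rate} gives
$$B^z(q):=L\int_q^{q+1/L}A^z(q')\,dq'
=\int_1^eG_{(\rho v-\e)/2}*a\big(u(t-\rho v+\e,\cdot)\big)(x)\,\frac{dv}v+o(1)$$
in $L^1(\Omega)$. The last integral is an average of the type in Proposition \ref{prop:lln}.
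Because $\e/\rho\to0$, its density converges in $L^1$ to
$$\phi(v,w)=|v|^{-1}G_{|v|/2}(w)\,{\bf1}_{[-e,-1]}(v).$$
Hence $\E|B^z(q)-\Th(q,M^z(q))|\to0$.

Let $0\le q_1<q_2\le1$. By Fubini's theorem and Lemma \ref{lem:mom},
$\E|\int_{q_1}^{q_2}(A^z-B^z)dq|\le C/L$. Dominated convergence in $q$ now yields
\begin{equation}\label{QV}
\E\Big|\int_{q_1}^{q_2}\big[A^z(q)-\Th(q,M^z(q))\big]dq\Big|\to0 .
\end{equation}
By Lemma \ref{lem:mom}, the martingales $M^z(1-\cdot)$ are tight, their suprema are bounded in
$L^p$, and $M^z(1)\to\bar u$ in $L^2$. By \eqref{QV}, every limit point $X$ is a continuous
$\bar I$-valued martingale with $X(0)=\bar u$ and
$d\langle X\rangle_\theta=\Th(1-\theta,X(\theta))d\theta$. Theorem \ref{thm:wp}(ii) identifies its
law. The last two assertions follow from $M^z(0)=u^\e(t,x)$, the bound in $L^p$, and \eqref{FK}.
\end{proof}

The Gaussian fluctuations found in \cite{Tao,DG3} persist in the same generality.

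\begin{corollary}\label{cor:EW}
Assume {\rm(H.1)--(H.3)}. For $t>0$ and $\varphi\in C_c^\infty(\R^2)$, the random variable
$\gamma^{-1}\int\varphi(x)[u^\e(t,x)-G_t*u_0(x)]dx$ converges in law to a centred normal variable
with variance
$$\int_0^t\!\!\int(G_{t-s}*\varphi)^2(x)\,\Th(1,G_s*u_0(x))\,dx\,ds .$$
\end{corollary}

\begin{proof}
The variable is the terminal value of the continuous martingale
$\int_0^\cdot\!\int(G_{t-s}*\varphi)\,\si(u)\,dW^\e$. By \eqref{prod}, its quadratic variation is
$\int_0^t\!\int(G_{t-s}*\varphi)^2a(u)\,dx\,ds+o(1)$ in $L^1(\Omega)$. By the martingale central
limit theorem, it suffices to show that
\begin{equation}\label{macro}
\int f(z)\,a(u(z))\,dz\to\int f(s,x)\,\Th(1,G_s*u_0(x))\,ds\,dx\qquad\hbox{in }L^1(\Omega)
\end{equation}
for $f\in L^1((0,t)\times\R^2)$. By density we may take $f$ continuous with compact support. Fix
$Q<1$. Since $\rho\to0$, replacing $a(u(z))$ by $\alpha^\e(z)$ changes the left side by $o(1)$. By
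Proposition \ref{prop:lln}, we may then replace $\alpha^\e(z)$ by $\Th(Q,M^z(Q))$. By
Lemma \ref{lem:mom},
$$\limsup_{\e\to0}\|M^{(s,x)}(Q)-G_s*u_0(x)\|_2^2\le C(1-Q).$$
Letting $Q\uparrow1$, and using the continuity of $\Th$ and uniform integrability, we get
\eqref{macro}.
\end{proof}

\begin{remark}
By Remark \ref{rem:ass}, Theorem \ref{thm:main} applies to every bounded Lipschitz $\si$ and every
constant initial value $y$ with $\si(y)\ne0$, whatever the Lipschitz constant. For
$\si(y)=\lambda\sin y$ on $(0,\pi)$ and $\si(y)=\lambda y(1-y)$ on $(0,1)$,
Proposition \ref{prop:atom} exhibits a transition at $\lambda=1$. The limit law gives no mass to
the endpoints if $0<\lambda<1$, and it has an atom at each of them if $\lambda>1$.

For $\si(y)=\lambda\sqrt{y(1-y)}$ we have $\Th=\lambda^2y(1-y)/(1+\lambda^2q)$. The limit is then
the Wright--Fisher diffusion at time $\log(1+\lambda^2)$, in line with the diffusive clustering of
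Cox--Griffeath \cite{CG}. For $\si(y)=\lambda\sqrt y$ we have $\Th=\lambda^2y$, and the limit is
Feller's branching diffusion at time $\lambda^2$.
\end{remark}

\begin{remark}
The restriction $\beta<1$ in (H.2) cannot be dropped. For $\si(y)=\lambda y$ with $\lambda\ge1$, a
weak solution of \eqref{FBSDE} with $Q=1$ and $X(0)=y>0$ would satisfy
$Y(0)=\lambda^2(y^2+Y(0))$, which is impossible.

Our results do not contain all of \cite{DG1}. We treat neither systems nor initial data that take
values on both sides of a zero of $\si$, and the compactness argument gives no rate of
convergence.
\end{remark}

\begin{thebibliography}{99}\small

\bibitem{BC} L.~Bertini and N.~Cancrini, The two-dimensional stochastic heat equation:
renormalizing a multiplicative noise, \emph{J. Phys. A}, 31 (1998), 615--622.

\bibitem{CSZ} F.~Caravenna, R.~Sun, and N.~Zygouras, Universality in marginally relevant
disordered systems, \emph{Ann. Appl. Probab.}, 27 (2017), 3050--3112.

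\bibitem{CH} L.~Chen and J.~Huang, Comparison principle for stochastic heat equation on $\R^d$,
\emph{Ann. Probab.}, 47 (2019), 989--1035.

\bibitem{CG} J.~T.~Cox and D.~Griffeath, Diffusive clustering in the two dimensional voter model,
\emph{Ann. Probab.}, 14 (1986), 347--370.

\bibitem{Dalang} R.~C.~Dalang, Extending the martingale measure stochastic integral with
applications to spatially homogeneous s.p.d.e.'s, \emph{Electron. J. Probab.}, 4 (1999), no.~6.

\bibitem{DL} R.~Dal Passo and S.~Luckhaus, A degenerate diffusion problem not in divergence form,
\emph{J. Differential Equations}, 69 (1987), 1--14.

\bibitem{DaG} D.~A.~Dawson and A.~Greven, Multiple time scale analysis of interacting diffusions,
\emph{Probab. Theory Related Fields}, 95 (1993), 467--508.

\bibitem{DeG} F.~Delarue and G.~Guatteri, Weak existence and uniqueness for forward-backward SDEs,
\emph{Stochastic Process. Appl.}, 116 (2006), 1712--1742.

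\bibitem{DG1} A.~Dunlap and C.~Graham, The 2D nonlinear stochastic heat equation: pointwise
statistics and the decoupling function, arXiv:2308.11850.

\bibitem{DG2} A.~Dunlap and C.~Graham, Uniqueness and root-Lipschitz regularity for a degenerate
heat equation, preprint, 2023.

\bibitem{DG3} A.~Dunlap and C.~Graham, Edwards--Wilkinson fluctuations in subcritical 2D
stochastic heat equations, preprint, 2024.

\bibitem{DGu} A.~Dunlap and Y.~Gu, A forward-backward SDE from the 2D nonlinear stochastic heat
equation, \emph{Ann. Probab.}, 50 (2022), 1204--1253.

\bibitem{Kaplan} S.~Kaplan, On the growth of solutions of quasi-linear parabolic equations,
\emph{Comm. Pure Appl. Math.}, 16 (1963), 305--330.

\bibitem{KS} N.~V.~Krylov and M.~V.~Safonov, A certain property of solutions of parabolic
equations with measurable coefficients, \emph{Math. USSR-Izv.}, 16 (1981), 151--164.

\bibitem{LSU} O.~A.~Lady\v{z}enskaja, V.~A.~Solonnikov, and N.~N.~Ural'ceva, \emph{Linear and
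Quasi-linear Equations of Parabolic Type}, AMS, Providence, 1968.

\bibitem{MPY} J.~Ma, P.~Protter, and J.~Yong, Solving forward-backward stochastic differential
equations explicitly---a four step scheme, \emph{Probab. Theory Related Fields}, 98 (1994),
339--359.

\bibitem{MZZ} J.~Ma, J.~Zhang, and Z.~Zheng, Weak solutions for forward-backward SDEs---a
martingale problem approach, \emph{Ann. Probab.}, 36 (2008), 2092--2125.

\bibitem{PP} E.~Pardoux and S.~Peng, Backward stochastic differential equations and quasilinear
parabolic partial differential equations, \emph{Lect. Notes Control Inf. Sci.}, 176, Springer,
1992, 200--217.

\bibitem{Tao} R.~Tao, Gaussian fluctuations of a nonlinear stochastic heat equation in dimension
two, \emph{Stoch. Partial Differ. Equ. Anal. Comput.}, 12 (2024), 220--246.

\bibitem{Ughi} M.~Ughi, A degenerate parabolic equation modelling the spread of an epidemic,
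\emph{Ann. Mat. Pura Appl.}, 143 (1986), 385--400.

\bibitem{VZ} F.~Viens and J.~Zhang, A martingale approach for fractional Brownian motions and
related path dependent PDEs, \emph{Ann. Appl. Probab.}, 29 (2019), 3489--3540.

\bibitem{Wang} H.~Wang, Extended backward stochastic Volterra integral equations, quasilinear
parabolic equations, and Feynman--Kac formula, arXiv preprint, August 2019.

\end{thebibliography}

\end{document}
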